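\documentclass{article}
\usepackage{natbib}
\setcitestyle{round}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theo}{Theorem}

\title{A short count of the even set-alternating domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karpov, Markstr\"om, Riis and Zhou determined the asymptotic size of the Condorcet domain given by their even set-alternating scheme, and deduced that for large $n$ there are peak-pit domains with more than $2.1973^n$ orders. We give a short, self-contained proof of their theorem, including both leading constants. The proof records a single number for each order, the number of alternatives ranked below $n$. One lemma describes how this number changes when an alternative is added, and a telescoping sum then gives the generating function for the domain sizes. The argument also shows that the error in the asymptotic formula is $O(2^n)$.
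\end{abstract}

\section{Introduction}
When voters may rank the alternatives in any way they like, pairwise majority voting can produce cycles. A Condorcet domain is a set of rankings within which this cannot happen. The classical example is the single-peaked domain of \citet{black}, which has $2^{n-1}$ orders on $n$ alternatives. A larger domain leaves more freedom to the voters, so it is natural to ask how far one can go beyond this number.

\citet{KMRZ23} showed that a very simple rule gives exponentially more orders. Place the alternatives on the axis $1<2<\dots<n$. In a triple with an even midpoint, forbid the smallest alternative to be ranked last. In a triple with an odd midpoint, forbid the largest to be ranked first. Their main result is that the number $a(n)$ of orders obeying this rule is asymptotic to an explicit constant, depending on the parity of $n$, times $\bigl(\sqrt{2+2\sqrt2}\bigr)^n$.

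In this paper we prove that result without describing what the orders look like. We use the fact that the two largest alternatives play the same role in all triples which do not contain them both. They can therefore be merged, and the ways to undo the merger depend only on the position of the merged alternative.

\subsection{Related literature}
The alternating scheme of \citet{fishburn} gives domains with size of order $n2^n$ \citep{GR}. Fishburn's replacement scheme gives a growth rate above 2, and \citet{KS} raised this rate to $2.1890$. The set-alternating schemes of \citet{KMRZ23} reach $2.1973$; see also the journal article \citep{KMRZ25}. Higher rates have since been found with other domains. \citet{KMRZ26} obtain $2.198139$ from a large computer search, and \citet{spin} obtain $2.2348$ from a matrix recurrence and certified numerical estimates. We do not improve these records. Our subject is the asymptotic formula for $a(n)$.

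The proof of that formula in \citet[Section 5]{KMRZ23} cuts each order after its shortest initial block of the form $\{1,\dots,2k\}$. Two lemmas show that the block is a shuffle of two increasing sequences, and two more establish a bijection with Dyck words. This leads to a convolution recurrence with Catalan coefficients, which is identified with one of \citet{AW}. The asymptotics are then quoted from work of Robert Israel on sequence A289684 in \citet{oeis}. In our proof Lemma~\ref{lem:children} replaces the block decomposition and all four lemmas, and the asymptotics are derived rather than quoted.

Several ingredients have precedents. \citet{KMRZ23} move the alternative $n$ downwards to prove connectedness, and they sort orders by their last entries in their Propositions 4 and 5. The first of these contains the identity $a(2m+1)=2a(2m)$. Tracking a length parameter at the ends of an order is also the basis of the recurrence in \citet{spin}. In the language of enumerative combinatorics, Lemma~\ref{lem:children} gives a generating tree \citep{west}, and the substitution in Proposition~\ref{prop:gf} is the standard kernel method \citep{banderier}. The resulting series is equivalent to the one recorded for A289684. Our contribution is the rule in Lemma~\ref{lem:children} and the short proof it allows.

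\subsection{Overview of the paper}
Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:schemes} we show how a set-alternating domain grows when one alternative is added. Section~\ref{sec:asymp} applies this to the even scheme and proves the theorem. Section~\ref{sec:disc} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}
The set of alternatives is $[n]=\{1,\dots,n\}$. We write a linear order as a string, from the highest ranked alternative to the lowest. A \emph{domain} is a set of linear orders on $[n]$. It is a \emph{Condorcet domain} if the majority relation is transitive whenever an odd number of voters choose their orders from it.

We need two \emph{never conditions} on a triple $i<j<k$, whose \emph{midpoint} is $j$. An order satisfies $1N3$ on the triple if $i$ is not the last of the three, and it satisfies $3N1$ if $k$ is not the first of the three.

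A domain is \emph{peak-pit} if every triple has a member which is never first in the triple, or a member which is never last. Such a domain is a Condorcet domain \citep{sen}. Indeed, any two majorities share a voter, so a majority cycle on $x,y,z$ requires voters with the rankings $xyz$, $yzx$ and $zxy$, and these put each member in each position. We let $f(n)$ and $h(n)$ be the maximum sizes of a Condorcet domain and a peak-pit domain on $[n]$, respectively.

\section{Set-alternating schemes}\label{sec:schemes}
\begin{definition}[\citealp{KMRZ23}]
Let $A$ be a set of positive integers. The \emph{set-alternating domain} $D_n(A)$ consists of all linear orders on $[n]$ which satisfy $1N3$ on each triple with midpoint in $A$, and $3N1$ on each other triple. When $A$ is the set of even integers we speak of the \emph{even scheme}, and we write $D_n=D_n(A)$ and $a(n)=|D_n|$.
\end{definition}
Only the members of $A$ in $\{2,\dots,n-1\}$ affect $D_n(A)$, so $D_n$ is the domain denoted by $D_X(A_n)$ in \citet{KMRZ23}.

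\subsection{Adding one alternative}
\begin{definition}
The \emph{depth} of an order on $[n]$ is the number of alternatives ranked below $n$. The \emph{parent} of an order $\sigma$ on $[n+1]$ is the order on $[n]$ obtained by deleting the lower ranked of $n$ and $n+1$, and naming the other one $n$. We call $\sigma$ a \emph{child} of its parent.
\end{definition}

\begin{lemma}\label{lem:children}
Every order in $D_{n+1}(A)$ has its parent in $D_n(A)$. If $\pi\in D_n(A)$ has depth $s$, then the children of $\pi$ in $D_{n+1}(A)$ have the following depths, each occurring once:
\[
0,\ s+1\quad\text{if } n\in A,
\qquad\qquad
0,\ 1,\ \dots,\ \max(s,1)\quad\text{if } n\notin A.
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be an order on $[n+1]$ with parent $\pi$, and write $\{n,n+1\}=\{u,v\}$, where $\sigma$ ranks $u$ above $v$. Up to renaming $u$, the triples which avoid $v$ are the triples of $\pi$, with the same conditions. For $i<j<n$ the triples $i,j,u$ and $i,j,v$ carry the same condition. If the first satisfies it then so does the second, because moving the largest member of a triple downwards cannot violate $1N3$ or $3N1$. Hence $\sigma\in D_{n+1}(A)$ if and only if $\pi\in D_n(A)$ and $\sigma$ satisfies the conditions on the triples $i<n<n+1$.

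Now fix $\pi=\alpha\,n\,\beta\in D_n(A)$, where the string $\beta$ has length $s$.

If $n\in A$, these conditions say that no $i<n$ is below both $n$ and $n+1$, that is, $v$ is last. So the children are $\alpha\,n\,\beta\,(n+1)$ and $\alpha\,(n+1)\,\beta\,n$, with depths $0$ and $s+1$.

If $n\notin A$, they say that either $n+1$ is below $n$, or $\sigma$ ends with $(n+1)\,n$. In the first case $n+1$ is inserted into $\pi$ at any place below $n$, which gives the depths $0,1,\dots,s$. The second case occurs exactly when $s=0$, and gives one further child, of depth $1$.
\end{proof}

Table~\ref{tab:tree} shows the first steps for the even scheme.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
$D_2$ & children in $D_3$ & their children in $D_4$\\
\midrule
$12$ (0) & $123$ (0) & $1234$ (0), $1243$ (1)\\
         & $132$ (1) & $1324$ (0), $1342$ (1)\\
$21$ (1) & $213$ (0) & $2134$ (0), $2143$ (1)\\
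         & $312$ (2) & $3124$ (0), $3142$ (1), $3412$ (2)\\
\bottomrule
\end{tabular}
\caption{The even scheme on two, three and four alternatives, with depths in parentheses.}\label{tab:tree}
\end{table}

\section{The asymptotic size of the even set-alternating domain}\label{sec:asymp}
For $m\geq1$ define the polynomial
\[
P_m(q)=\sum_{\pi\in D_{2m}}q^{\operatorname{depth}(\pi)},
\]
so that $P_1(q)=1+q$ and $P_m(1)=a(2m)$. By Lemma~\ref{lem:children}, an order of depth $s$ in $D_{2m}$ has two children, with depths $0$ and $s+1$. Thus
\begin{equation}\label{eq:double}
a(2m+1)=2a(2m).
\end{equation}
By the lemma again, its grandchildren have the depths $0,1$ and $0,1,\dots,s+1$. Their contribution to $P_{m+1}(q)$ is
\[
(1+q)+(1+q+\dots+q^{s+1})=\frac{q^{s+2}+q^2-2}{q-1}.
\]
Summing over $D_{2m}$ we get
\begin{equation}\label{eq:rec}
(q-1)P_{m+1}(q)=q^2P_m(q)+(q^2-2)\,a(2m).
\end{equation}

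\begin{prop}\label{prop:gf}
As formal power series,
\[
\sum_{m\geq0}a(2m+1)\,x^m=\frac{1}{\sqrt{1-4x}-2x}=1+4x+18x^2+84x^3+398x^4+\cdots.
\]
\end{prop}
\begin{proof}
Put $K=\sqrt{1-4x}-2x$ and let $q$ be the power series $2/(1+\sqrt{1-4x})$. From $q^{-1}=(1+\sqrt{1-4x})/2$ we find
\[
q^{-1}-q^{-2}=x,\qquad 2q^{-2}-1=K.
\]
So multiplying \eqref{eq:rec} by $q^{-2}x^m$ and rearranging gives
\[
K\,a(2m)\,x^m=x^mP_m(q)-x^{m+1}P_{m+1}(q).
\]
We sum this over $m\geq1$. The right-hand side telescopes, since $x^mP_m(q)$ is divisible by $x^m$, and we obtain
\[
K\sum_{m\geq1}a(2m)\,x^m=x(1+q)=1-q^{-2}=\frac{1-K}{2}.
\]
Hence $1+2\sum_{m\geq1}a(2m)x^m=1/K$. By \eqref{eq:double} and $a(1)=1$ this is the claim.
\end{proof}

We can now prove the main result of \citet[Proposition 10]{KMRZ23}, with an error term added.

\begin{theo}\label{thm:main}
Let $\lambda=\sqrt{2+2\sqrt2}=2.19736\ldots$. Then
\[
a(n)=\frac{\sqrt2}{4}\,\lambda^n+O(2^n)\quad\text{for even } n,
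\qquad
a(n)=\frac{\sqrt{\sqrt2-1}}{2}\,\lambda^n+O(2^n)\quad\text{for odd } n.
\]
\end{theo}
\begin{proof}
Let $\mu=\lambda^2=2+2\sqrt2$ and $\nu=2-2\sqrt2$, so that $1-4x-4x^2=(1-\mu x)(1-\nu x)$. Rationalising the denominator in Proposition~\ref{prop:gf} gives
\[
\sum_{m\geq0}a(2m+1)\,x^m=\frac{B(x)}{1-\mu x},
\qquad\text{where}\quad
B(x)=\frac{\sqrt{1-4x}+2x}{1-\nu x}=\sum_{j\geq0}b_jx^j.
\]
The coefficient of $x^j$ in $\sqrt{1-4x}$ is $\binom{1/2}{j}(-4)^j$, which is at most $4^j$ in absolute value. Since $|\nu|<1$ it follows that $b_j=O(4^j)$. As $\mu>4$, the series for $B$ converges at $1/\mu$, and
\[
a(2m+1)=\mu^m\sum_{j=0}^m b_j\mu^{-j}=B(1/\mu)\,\mu^m+O(4^m).
\]
At $x=1/\mu$ we have $1-4x=4x^2$, so $\sqrt{1-4x}=2x$ and $B(1/\mu)=4/(\mu-\nu)=1/\sqrt2$. Therefore
\[
a(2m+1)=\frac{\lambda^{2m}}{\sqrt2}+O(4^m).
\]
This is the formula for odd $n$, because $1/(\sqrt2\,\lambda)=\frac12\sqrt{\sqrt2-1}$. Halving it gives the formula for even $n$, by \eqref{eq:double}.
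\end{proof}

\begin{corollary}
We have $f(n),h(n)\in\Omega(\lambda^n)$, and both exceed $2.1973^n$ for all sufficiently large $n$.
\end{corollary}
\begin{proof}
The domain $D_n$ is peak-pit by definition, so $f(n)\geq h(n)\geq a(n)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}\label{sec:disc}
Equation \eqref{eq:rec} shows directly where the growth rate comes from. At $q=\sqrt2$ its last term vanishes. So if an order of depth $s$ is given the weight $(\sqrt2)^s$, the total weight of $D_{2m}$ is multiplied by exactly $2/(\sqrt2-1)=2+2\sqrt2$ each time two alternatives are added.

Lemma~\ref{lem:children} holds for every set $A$. Each order has at least two children, so the lemma also gives the bound $|D_n(A)|\geq2^{n-1}$ of \citet[Corollary 1]{KMRZ23}. Those authors conjecture that for $n\geq5$ the size of $D_n(A)$ is maximised by their odd scheme. The lemma turns this into a question about the best sequence in which to apply two explicit rules. We leave that question open.

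\end{document}
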